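\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=teal]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{restateA}{Theorem~\ref{thm:natural}}
\newtheorem*{restateB}{Theorem~\ref{thm:labeled}}
\newtheorem*{restateC}{Theorem~\ref{thm:positive}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\Ehr}{\operatorname{Ehr}}

\title[Series-parallel lecture hall order polytopes]{Real-rootedness and series-parallel lecture hall order polytopes}
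\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wagner proved that the order polytope of a series-parallel poset has a real-rooted $h^*$-polynomial, and Jochemko and Menon asked whether this extends to $s$-lecture hall order polytopes. We show that it does not. For every $k\geqslant 3$ there is a naturally labeled series-parallel poset, with weights $s$ taking only the values $1$ and $k$, whose $h^*$-polynomial has nonreal roots. We also give a labeled series-parallel poset on $23$ elements that violates the Neggers--Stanley conjecture, so Wagner's theorem does not extend to arbitrary labelings either. In the other direction, we prove real-rootedness whenever real-rooted blocks of constant weight are substituted into a series-parallel poset with acyclic Hasse diagram. This contains results of Savage--Visontai, Br\"and\'en--Leander, and Jochemko--Menon. All three theorems come from refining a descent polynomial by the letter at which an ordinal sum is glued, following the approach of Coron, Ferroni, and Li to rank-uniform labeled posets.
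\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{Real-rootedness of order polytopes}
A \emph{labeled poset} $P$ is a partial order $\prec$ on a finite set of integers. It is \emph{naturally labeled} if $i\prec j$ implies $i<j$. Its \emph{Eulerian polynomial}
\[
W_P(t)\coloneqq\sum_{\pi}t^{\des(\pi)}
\]
counts the linear extensions of $P$ by descents. For a natural labeling, $W_P$ is the $h^*$-polynomial of the order polytope of $P$.

Neggers \cite{Neggers} conjectured that $W_P$ has only real roots when $P$ is naturally labeled, and Stanley extended the conjecture to all labelings (see \cite{Brenti}). Stanley's version was disproved by Br\"and\'en \cite{BrandenCounter}, and Neggers' version by Stembridge \cite{Stembridge}. Attention has since turned to the classes for which the statement survives; fences \cite{Alexandersson} and generalized snake posets \cite{BraunJal} are recent additions. The best known such class consists of the \emph{series-parallel} posets, those built from single points by disjoint unions and ordinal sums. Extending work of Simion \cite{Simion}, Wagner \cite{WagnerPosets} proved that $W_P$ is real-rooted for every naturally labeled series-parallel poset.

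A second line of results concerns lecture hall partitions. Br\"and\'en and Leander \cite{BrandenLeander} attached to a labeled poset $P$ and a weight $s\colon P\to\Z_{>0}$ the \emph{$s$-lecture hall order polytope} $\mathcal O(P,s)$, and asked for which pairs $(P,s)$ its $h^*$-polynomial $h^*_{P,s}(t)$ is real-rooted \cite[Section~5]{BrandenLeander}. The weight $s\equiv1$ gives $h^*_{P,s}=W_P$. For other weights, real-rootedness is known in the following cases.
\begin{itemize}[leftmargin=18pt]
\item $P$ is a chain, by Savage and Visontai \cite{SavageVisontai}.
\item $P$ is an ordinal sum of antichains and $s$ is constant on each of them, by Br\"and\'en and Leander \cite{BrandenLeander}.
\item $P$ is a rooted forest or the dual of one, by Jochemko and Menon \cite{JochemkoMenon}.
\end{itemize}
Every poset on this list is series-parallel. Jochemko and Menon \cite[Section~1]{JochemkoMenon} asked whether Wagner's theorem carries over in full.

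\begin{question}\label{q:JM}
Is $h^*_{P,s}(t)$ real-rooted for every series-parallel poset $P$ and every weight $s$?
\end{question}

Our main result answers this question in the negative, even for natural labelings and for weights with only two values.

\begin{thm}\label{thm:natural}
For every integer $k\geqslant3$ there are a naturally labeled series-parallel poset $P$ and a weight $s\colon P\to\{1,k\}$ such that $h^*_{P,s}(t)$ has nonreal roots.
\end{thm}

The poset in Theorem~\ref{thm:natural} is the ordinal sum of a dual rooted forest and a rooted forest. Thus each summand has a real-rooted $h^*$-polynomial by \cite{JochemkoMenon}, and so does the whole poset once $s$ is replaced by $1$. We obtain the example by a limiting argument, and we do not estimate its size.

\subsection{Arbitrary labelings}
The arguments of \cite{WagnerPosets,BrandenOperators} also cover some labelings that are not natural: those for which, in each ordinal sum, all labels of one summand exceed all labels of the other. Our second result shows that a restriction on the labeling is necessary. Here the example is explicit and can be checked by hand.

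\begin{thm}\label{thm:labeled}
There is a labeled series-parallel poset on $23$ elements whose Eulerian polynomial is
\[
210\,t^{12}\,(434+1206\,t+1005\,t^2+215\,t^3).
\]
This polynomial has two nonreal roots.
\end{thm}

Br\"and\'en's counterexamples \cite{BrandenCounter} are not series-parallel, and by Wagner's theorem no naturally labeled counterexample is. We know of no earlier series-parallel counterexample to the Neggers--Stanley conjecture.

\subsection{Substitution into acyclic posets}
To \emph{substitute} posets $K_v$ for the elements $v$ of a poset $S$ means to take their disjoint union and to place all of $K_v$ below all of $K_w$ whenever $v$ is below $w$. We call the $K_v$ \emph{blocks}. The positive results listed above are special cases of the following theorem.

\begin{thm}\label{thm:positive}
Let $S$ be a series-parallel poset whose Hasse diagram has no cycle, and let $P$ be obtained by substituting a nonempty labeled poset $K_v$ for each $v\in S$. Suppose that, for every $v$, the labels of $K_v$ are consecutive integers, the weight $s$ is constant on $K_v$, and $W_{K_v}(t)$ is real-rooted. Then $h^*_{P,s}(t)$ is real-rooted.
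\end{thm}

One-element blocks give the results of \cite{SavageVisontai,JochemkoMenon}, and antichains substituted into a chain give that of \cite{BrandenLeander}. More generally, the blocks may be naturally labeled series-parallel posets, fences, or generalized snake posets, each with its own weight. The example behind Theorem~\ref{thm:labeled} satisfies every hypothesis except that on the Hasse diagram, so this hypothesis cannot be dropped.

\subsection{The method}
Coron, Ferroni, and Li \cite{CFL} prove real-rootedness of chain and Chow polynomials by sorting the maximal chains of a labeled poset according to their first label. Adding a rank multiplies the resulting vector of polynomials by a staircase matrix with entries $1$ and $t$, up to positive scalars, and such matrices preserve interlacing sequences. This use of staircase matrices goes back to Savage and Visontai \cite{SavageVisontai}, and it also underlies \cite{BrandenLeander,JochemkoMenon}.

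We apply the refinement on both sides of an ordinal sum $P\oplus Q$. The $h^*$-polynomial then becomes a pairing, through one staircase matrix, between the last-letter refinement of $P$ and the first-letter refinement of $Q$. The pairing is real-rooted if one of the two vectors is interlacing and the other becomes interlacing after the matrix is applied. This gives Theorem~\ref{thm:positive}. The point of the counterexamples is that disjoint unions preserve only the second, weaker property. We construct two unions that have the weaker property and no more, and pair them against each other.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects what we need on lecture hall partitions, interlacing, and Hadamard products. Section~\ref{sec:refine} introduces the refinements and the pairing. We prove Theorem~\ref{thm:positive} in Section~\ref{sec:positive} and Theorem~\ref{thm:labeled} in Section~\ref{sec:labeled}. The proof of Theorem~\ref{thm:natural}, which is the most technical, occupies Section~\ref{sec:natural}. Section~\ref{sec:open} lists some remaining questions.

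\section{Preliminaries}\label{sec:prelim}

\subsection{Lecture hall partitions}
Let $P$ and $Q$ be labeled posets with no common label. We write $P\sqcup Q$ for their disjoint union and $P\oplus Q$ for their ordinal sum, with $P$ at the bottom. Neither operation changes the labels. The \emph{dual} $P^*$ has labels $-i$ for $i\in P$, and $-j\prec-i$ in $P^*$ if and only if $i\prec j$ in $P$. It carries the weight $s(-i)\coloneqq s(i)$. Note that $W_{P^*}=W_P$. A \emph{rooted forest} is a poset in which each element is covered by at most one element.

A \emph{$(P,s)$-partition} is a family of numbers $x_i\in\frac1{s(i)}\Z$, indexed by $i\in P$, such that $x_i\leqslant x_j$ whenever $i\prec j$, with strict inequality if moreover $i>j$. Equivalently,
\[
i\prec j\quad\Longrightarrow\quad (x_i,i)<(x_j,j)\ \text{ in the lexicographic order}.
\]
In \cite{BrandenLeander,JochemkoMenon} one records the integers $s(i)x_i$ instead. Let $E_{P,s}(n)$ be the number of $(P,s)$-partitions with all $x_i\in[0,n]$. This is the Ehrhart function of $\mathcal O(P,s)$, which is a lattice polytope for a natural labeling and a half-open one in general. The $h^*$-polynomial is defined by
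\[
\Ehr_{P,s}(t)\coloneqq\sum_{n\geqslant0}E_{P,s}(n)\,t^n=\frac{h^*_{P,s}(t)}{(1-t)^{|P|+1}}.
\]

\subsection{Interlacing polynomials}
Let $f$ and $g$ be nonzero real-rooted polynomials with nonnegative coefficients, with roots $\alpha_1\geqslant\alpha_2\geqslant\cdots$ and $\beta_1\geqslant\beta_2\geqslant\cdots$ respectively. We write $f\preceq g$ if $\deg g-\deg f\in\{0,1\}$ and
\[
\beta_1\geqslant\alpha_1\geqslant\beta_2\geqslant\alpha_2\geqslant\cdots.
\]
In that case $g\preceq tf$. A sequence $(f_1,\dots,f_n)$ is \emph{interlacing} if $f_i\preceq f_j$ for all $i\leqslant j$.

\begin{lemma}\label{lem:interlacing}
Let $(f_1,\dots,f_n)$ be an interlacing sequence.
\begin{enumerate}[\normalfont(i)]
\item The sequences $(f_1,\dots,f_n,tf_1)$ and $(f_n,tf_1,\dots,tf_{n-1})$ are interlacing.
\item The polynomials $t\sum_{i\leqslant j}f_i+\sum_{i>j}f_i$, for $j=0,1,\dots,n$, form an interlacing sequence.
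\item If $\alpha,\beta\geqslant0$ are not both zero, then the polynomials $\alpha f_j+\beta f_{j+1}$, for $j=1,\dots,n-1$, form an interlacing sequence.
\item If $(g_1,\dots,g_n)$ is also interlacing, then $f_1g_n+f_2g_{n-1}+\dots+f_ng_1$ is real-rooted.
\end{enumerate}
\end{lemma}

Part (i) follows from the definition. Parts (ii), (iii), and (iv) are in \cite[Section~7.8]{BrandenSurvey}; part (ii) is the staircase lemma of \cite{SavageVisontai}.

\begin{lemma}[{\cite[Lemma~2.3]{BrandenPF}}]\label{lem:chain}
If $f_1\preceq f_2\preceq\dots\preceq f_n$ and $f_1\preceq f_n$, then $(f_1,\dots,f_n)$ is interlacing.
\end{lemma}

\subsection{Hadamard products}
Fix degree bounds $d$ and $e$. For polynomials $f$ and $g$ with $\deg f\leqslant d$ and $\deg g\leqslant e$, write $f/(1-t)^{d+1}=\sum_m f_mt^m$ and $g/(1-t)^{e+1}=\sum_m g_mt^m$. The polynomial $f*g$, of degree at most $d+e$, is defined by
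\[
\sum_{m\geqslant0}f_mg_m\,t^m=\frac{(f*g)(t)}{(1-t)^{d+e+1}}.
\]
If $\deg f<d$ and $\deg g<e$, then $(tf)*(tg)=t\,(f*g)$. The next result is due to Wagner \cite[Theorem~0.3]{WagnerHadamard} and Br\"and\'en \cite[Theorem~12]{BrandenOperators}. Its translation into this notation is explained in \cite[Section~2.2]{JochemkoMenon}.

\begin{thm}\label{thm:hadamard}
Let $f,\tilde f,g$ be nonzero real-rooted polynomials with nonnegative coefficients, of degrees at most $d,d,e$. Then $f*g$ is real-rooted with nonnegative coefficients. If $f\preceq\tilde f$, then $f*g\preceq\tilde f*g$.
\end{thm}

We also need Stanley's formula for shuffles \cite{Stanley}, which is a form of Saalsch\"utz's identity. For $0\leqslant\alpha\leqslant d$ and $0\leqslant\beta\leqslant e$,
\begin{equation}\label{eq:shuffle}
t^\alpha*t^\beta=\sum_{j}\binom{d-\alpha+\beta}{j-\alpha}\binom{e-\beta+\alpha}{j-\beta}\,t^j .
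\end{equation}

\section{Refinement by the boundary letter}\label{sec:refine}

A \emph{position} is an element of $[0,1)\times[-\infty,\infty]$. Positions are ordered lexicographically. For a position $z=(x,c)$ and an integer $m$ we put $z+m\coloneqq(x+m,c)$. The position $(0,\infty)$ is denoted by $o$.

\begin{definition}[Letters and refinements]
The \emph{letters} of $i\in P$ are the positions $(j/s(i),i)$ with $j=0,\dots,s(i)-1$. A \emph{colored extension} of $P$ is a word $\pi=z_1\cdots z_d$ of letters whose second coordinates form a linear extension of $P$. A descent of a word of positions is an index $j$ with $z_j>z_{j+1}$. For a position $z$, define
\[
a_P(z)\coloneqq\sum_{\pi\text{ ends in }z}t^{\des(\pi)},\qquad
A_P(z)\coloneqq\sum_{\pi}t^{\des(\pi z)},\qquad
B_P(z)\coloneqq\sum_{\pi}t^{\des(z\pi o)},
\]
where $\pi$ ranges over the colored extensions of $P$.
\end{definition}

These polynomials count partitions with a prescribed boundary. The argument is the usual one from the theory of $P$-partitions \cite{Stanley,BrandenLeander}.

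\begin{lemma}\label{lem:count}
Let $P$ have $d\geqslant1$ elements and let $z$ be a position. For $m\geqslant0$, the coefficient of $t^m$ in
\begin{enumerate}[\normalfont(i)]
\item $a_P(z)/(1-t)^{d}$ counts the $(P,s)$-partitions with all $x_i\geqslant0$ whose largest pair $(x_i,i)$ equals $z+m$;
\item $A_P(z)/(1-t)^{d+1}$ counts those with $x_i\geqslant0$ and $(x_i,i)\leqslant z+m$ for all $i$;
\item $B_P(z)/(1-t)^{d+1}$ counts those with $x_i\leqslant m$ and $(x_i,i)\geqslant z$ for all $i$.
\end{enumerate}
In particular, $h^*_{P,s}=A_P(o)$.
\end{lemma}

\begin{proof}
List the pairs $(x_i,i)$ of a partition in increasing order as $z_1+m_1<\dots<z_d+m_d$, with $z_j$ letters and $m_j$ integers. This is a bijection onto the pairs consisting of a colored extension $\pi=z_1\cdots z_d$ and a sequence $m_1\leqslant\dots\leqslant m_d$ that increases strictly at the descents of $\pi$. In (i) we further require $z_d=z$, $m_1\geqslant0$, and $m_d=m$. In (ii) we require $m_1\geqslant0$ and $m_d\leqslant m$, the latter strictly if $z_d>z$. In (iii) we require $m_1\geqslant0$, strictly if $z>z_1$, and $m_d\leqslant m$, strictly if $z_d>o$. Summing over the integer sequences gives the three series.
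\end{proof}

\begin{proposition}\label{prop:rules}
Let $P$ be nonempty, and let $Q$ be a possibly empty labeled poset sharing no label with $P$.
\begin{enumerate}[\normalfont(i)]
\item \emph{(Staircase)} $A_P(z)=\sum_{y\leqslant z}a_P(y)+t\sum_{y>z}a_P(y)$.
\item \emph{(Union)} $A_{P\sqcup Q}(z)=A_P(z)*A_Q(z)$, with degree bounds $|P|$ and $|Q|$.
\item \emph{(Duality)} $B_Q(0,c)=A_{Q^*}(0,-c)$, and $B_Q(x,c)=t\,A_{Q^*}(1-x,-c)$ for $0<x<1$.
\item \emph{(Pairing)} $h^*_{P\oplus Q,s}=\sum_z a_P(z)\,B_Q(z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) sorts the colored extensions by their last letter. Part (ii) follows from Lemma~\ref{lem:count}(ii). Part (iii) is immediate if $Q$ is empty. Otherwise, the map $x_i\mapsto m-x_i$ turns the partitions in Lemma~\ref{lem:count}(iii) into the nonnegative partitions of $Q^*$ with all pairs at most $(m-x,-c)$. For $x>0$ this bound equals $(1-x,-c)+(m-1)$, which accounts for the factor $t$. Part (iv) holds because the colored extensions of $P\oplus Q$ are the concatenations of those of $P$ with those of $Q$.
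\end{proof}

By Lemma~\ref{lem:interlacing}(ii), if the polynomials $a_P(z)$ form an interlacing sequence as $z$ runs down through the last letters, then so do the polynomials $A_P(z)$.

\begin{example}
Let $P$ be the antichain $\{1,2,3\}$, with $s\equiv1$. For $i=3,2,1$ the polynomials $a_P(0,i)$ are $1+t$, $2t$, and $t+t^2$. As $z$ decreases, $A_P(z)$ takes the values
\[
1+4t+t^2,\qquad 4t+2t^2,\qquad 2t+4t^2,\qquad t+4t^2+t^3 .
\]
Both sequences are interlacing.
\end{example}

In general the second sequence can be interlacing while the first is not. The next section exploits the cases where the first is interlacing, and Sections~\ref{sec:labeled} and~\ref{sec:natural} exploit the cases where it is not.

\section{Acyclic substitutions are real-rooted}\label{sec:positive}

Throughout this section we fix blocks $K_v$ as in Theorem~\ref{thm:positive}, and all posets are unions of blocks. A \emph{cut} is an element of $[-\infty,\infty]$ that does not lie in the convex hull of the labels of any block. For dual posets we use the dual blocks, which satisfy the same hypotheses, and hence the negatives of the cuts.

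\begin{definition}
A poset $P$ is \emph{monotone} if $A_P(z')\preceq A_P(z)$ for all positions $z\leqslant z'$ whose second coordinates are cuts.
\end{definition}

The empty poset is monotone. The proof of the next proposition is that of Jochemko and Menon \cite[Section~2.3]{JochemkoMenon}.

\begin{proposition}\label{prop:union}
If $P$ and $Q$ are monotone, then so is $P\sqcup Q$.
\end{proposition}

\begin{proof}
We may assume that both posets are nonempty. Put $f=\sum_ya_P(y)$ and $g=\sum_ya_Q(y)$, so that $\deg f<|P|$ and $\deg g<|Q|$. By Proposition~\ref{prop:rules}(i), $A_P(z)=f$ for large $z$, and $A_P(0,-\infty)=tf$. The same holds for $Q$ and $g$. Let $z\leqslant z'$ be positions whose second coordinates are cuts. Changing one factor at a time and using Theorem~\ref{thm:hadamard}, we get
\begin{align*}
f*g&\preceq A_P(z')*g\preceq A_P(z')*A_Q(z')\preceq A_P(z)*A_Q(z')\\
&\preceq A_P(z)*A_Q(z)\preceq (tf)*A_Q(z)\preceq(tf)*(tg)=t\,(f*g).
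\end{align*}
Since $f*g\preceq t\,(f*g)$, Lemma~\ref{lem:chain} gives $A_P(z')*A_Q(z')\preceq A_P(z)*A_Q(z)$. Now apply Proposition~\ref{prop:rules}(ii).
\end{proof}

Placing a block on top of a monotone poset restores interlacing for the last-letter refinement itself. The proof works with sections of a polynomial modulo $k$, as in Jochemko's treatment of Veronese series \cite{Jochemko}.

\begin{proposition}\label{prop:top}
Let $P$ be monotone and let $K$ be a further block, on which $s\equiv k$. For $0\leqslant j<k$ put $\bar a_j\coloneqq\sum_{i\in K}a_{P\oplus K}(j/k,i)$. Then $(\bar a_{k-1},\dots,\bar a_0)$ is interlacing, and $P\oplus K$ is monotone.
\end{proposition}

\begin{proof}
The number $c=\min K-\frac12$ is a cut, where the minimum is taken over the labels. Put $f_j=A_P(j/k,c)$. Then $(f_{k-1},\dots,f_0)$ is interlacing.

Consider a nonnegative partition of $P\oplus K$ whose smallest value on $K$ is $\nu/k$. No label of $P$ lies between two labels of $K$. Hence the only constraint that $K$ imposes on $P$ is $(x_i,i)\leqslant(\nu/k,c)$. The integer-valued partitions of $K$ with smallest value $0$, counted by their largest value, have generating function $W_K(q)/(1-q)^{|K|-1}$. Counting the nonnegative partitions of $P\oplus K$ by $k$ times their largest value, we find from Lemma~\ref{lem:count} that
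\[
\frac{\sum_j q^j\,\bar a_j(q^k)}{(1-q^k)^{|P|+|K|}}
=\frac{\sum_j q^jf_j(q^k)}{(1-q^k)^{|P|+1}}\cdot\frac{W_K(q)}{(1-q)^{|K|-1}}.
\]
This also holds when $P$ is empty, with all $f_j=1$. Therefore
\begin{equation}\label{eq:sections}
\sum_j q^j\,\bar a_j(q^k)=W_K(q)\,(1+q+\dots+q^{k-1})^{|K|-1}\sum_jq^jf_j(q^k).
\end{equation}

Call a polynomial $\sum_{j=0}^{k-1}q^jg_j(q^k)$ \emph{good} if $(g_{k-1},\dots,g_0)$ is interlacing. Multiplication by $1+q+\dots+q^{k-1}$ replaces $g_j$ by $\sum_{i\leqslant j}g_i+t\sum_{i>j}g_i$. So it preserves goodness, by Lemma~\ref{lem:interlacing}(ii). Multiplication by $\alpha+\beta q$, with $\alpha,\beta\geqslant0$ not both zero, replaces $g_j$ by $\alpha g_j+\beta g_{j-1}$, where $g_{-1}=tg_{k-1}$. So it preserves goodness, by Lemma~\ref{lem:interlacing}(i) and (iii). Since $W_K$ is real-rooted, it is a product of such factors. Hence the left side of \eqref{eq:sections} is good, which is the first claim.

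Now let $z$ be a position whose second coordinate is a cut. For each $j$, the letters $(j/k,i)$ with $i\in K$ all lie on the same side of $z$. By Proposition~\ref{prop:rules}(i), $A_{P\oplus K}(z)=\sum_{j\leqslant l}\bar a_j+t\sum_{j>l}\bar a_j$ for an index $l\geqslant-1$ that increases weakly with $z$. The second claim follows from Lemma~\ref{lem:interlacing}(ii).
\end{proof}

\begin{proposition}\label{prop:junction}
If $P$ and $Q^*$ are monotone and $K$ is a further block, then the $h^*$-polynomial of $P\oplus K\oplus Q$ is real-rooted.
\end{proposition}

\begin{proof}
Keep $k$, $c$, and $\bar a_j$ as in Proposition~\ref{prop:top}, and put $g_j=A_{Q^*}(j/k,-c)$. For $i\in K$ we have $B_Q(j/k,i)=B_Q(j/k,c)$. Thus Proposition~\ref{prop:rules}(iii) and (iv) give
\[
h^*_{P\oplus K\oplus Q,s}=\bar a_0\,g_0+\sum_{j=1}^{k-1}\bar a_j\cdot t\,g_{k-j}.
\]
The sequence $(\bar a_{k-1},\dots,\bar a_0)$ is interlacing by Proposition~\ref{prop:top}. The sequence $(g_0,tg_{k-1},\dots,tg_1)$ is interlacing by Lemma~\ref{lem:interlacing}(i). Now apply Lemma~\ref{lem:interlacing}(iv).
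\end{proof}

\begin{restateC}
Let $S$ be a series-parallel poset whose Hasse diagram has no cycle, and let $P$ be obtained from $S$ by substituting blocks with consecutive labels, constant weight, and real-rooted Eulerian polynomial. Then $h^*_{P,s}(t)$ is real-rooted.
\end{restateC}

\begin{proof}
By Proposition~\ref{prop:rules}(ii) and Theorem~\ref{thm:hadamard}, we may assume that $S$ is connected. We first find an element $v$ comparable to all others. If $|S|>1$, then $S=S_1\oplus S_2$ with both summands nonempty. The cover relations between the maximal elements of $S_1$ and the minimal elements of $S_2$ form a complete bipartite graph. This graph has no cycle, so one of its sides is a single element $v$, as required.

Write $S=S'\oplus\{v\}\oplus S''$. An element of $S'$ with two upper covers would be joined to $v$ by two different saturated chains, which would give a cycle. So $S'$ is a rooted forest, and likewise $S''$ is the dual of one. Rooted forests arise from the empty poset by taking disjoint unions and adding a maximum. By Propositions~\ref{prop:union} and~\ref{prop:top}, substituting blocks into a rooted forest gives a monotone poset. Proposition~\ref{prop:junction}, with $K=K_v$, completes the proof.
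\end{proof}

\section{Eulerian polynomials need not be real-rooted}\label{sec:labeled}

In this section $s\equiv1$, and we identify the letter $(0,i)$ with $i$. Consider the labeled posets
\begin{align*}
P&=\bigl((23\prec22\prec21\prec20)\oplus\{16,18\}\bigr)\sqcup(8\prec9\prec10\prec11),\\
Q&=\bigl(\{17,19\}\oplus(7\prec6\prec\dots\prec1)\bigr)\sqcup(12\prec13\prec14\prec15),
\end{align*}
where braces denote antichains. Their ordinal sum is series-parallel and has $23$ elements; see Figure~\ref{fig:example}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[b/.style={draw,rounded corners=1mm,fill=blue!7,inner sep=3pt,font=\small}]
\node[b] (R) at (0,0) {$23\prec22\prec21\prec20$};
\node[b] (x1) at (-1,1.1) {$16$};
\node[b] (x2) at (1,1.1) {$18$};
\node[b] (C) at (4.2,1.1) {$8\prec9\prec10\prec11$};
\node[b] (y1) at (-1,2.8) {$17$};
\node[b] (y2) at (1,2.8) {$19$};
\node[b] (D) at (4.2,2.8) {$12\prec13\prec14\prec15$};
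\node[b] (S) at (0,3.9) {$7\prec6\prec\dots\prec1$};
\draw (R)--(x1) (R)--(x2) (y1)--(S) (y2)--(S);
\foreach \p in {x1,x2,C} \foreach \q in {y1,y2,D} \draw (\p.north)--(\q.south);
\end{tikzpicture}
\caption{The poset $P\oplus Q$, drawn as a substitution of chains into a series-parallel poset on eight elements.}
\label{fig:example}
\end{figure}

\begin{restateB}
The Eulerian polynomial of $P\oplus Q$ is
\[
210\,t^{12}\,(434+1206\,t+1005\,t^2+215\,t^3),
\]
and it has two nonreal roots.
\end{restateB}

\begin{proof}
Let $a_i$ be the descent polynomial of the linear extensions of $P$ that end in $i$. Let $b_j$ be that of the linear extensions of $Q$ that begin with $j$. Then $a_i=A_{P\setminus i}(i)$ and $b_j=B_{Q\setminus j}(j)$.

Each of the posets $P\setminus i$ and $Q\setminus j$ has two components. By Proposition~\ref{prop:rules}(ii) and (iii), $a_i$ and $b_j$ are sums of products $t^\alpha*t^\beta$, one for each choice of a linear extension of each component. The degree bounds $d$ and $e$ are the sizes of the components. The exponents $\alpha$ and $\beta$ are the numbers of descents after $i$ is appended, or $j$ is prepended. Formula \eqref{eq:shuffle} gives the following table.
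\[
\begin{array}{c|l|l}
 & (d,\alpha;\,e,\beta) & \text{polynomial}\\ \hline
a_{11} & (6,5;3,0),\ (6,6;3,0) & 56t^5+112t^6=14t^4\,(4t+8t^2)\\
a_{16} & (5,5;4,0) & 126t^5=14t^4\,(9t)\\
a_{18} & (5,4;4,0) & 70t^4+56t^5=14t^4\,(5+4t)\\ \hline
b_{12} & (9,7;3,0),\ (9,8;3,0) & 120t^7+255t^8+65t^9=5t^7\,(24+51t+13t^2)\\
b_{17} & (8,7;4,1) & 210t^7+240t^8+45t^9=5t^7\,(42+48t+9t^2)\\
b_{19} & (8,8;4,1) & 330t^8+165t^9=5t^7\,(66t+33t^2)
\end{array}
\]
Since $11<12<16<17<18<19$, the staircase matrix gives
\begin{align*}
B_Q(11)&=b_{12}+b_{17}+b_{19}=5t^7\,(66+165t+55t^2),\\
B_Q(16)&=tb_{12}+b_{17}+b_{19}=5t^7\,(42+138t+93t^2+13t^3),\\
B_Q(18)&=tb_{12}+tb_{17}+b_{19}=5t^7\,(132t+132t^2+22t^3).
\end{align*}
By Proposition~\ref{prop:rules}(iv), $W_{P\oplus Q}=a_{11}B_Q(11)+a_{16}B_Q(16)+a_{18}B_Q(18)$. After division by $70t^{12}$, the three terms are
\begin{gather*}
264+1188t+1540t^2+440t^3,\qquad 378+1242t+837t^2+117t^3,\\
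660+1188t+638t^2+88t^3.
\end{gather*}
Their sum is $3\,(434+1206t+1005t^2+215t^3)$, which proves the formula. As a check, $W_{P\oplus Q}(1)=600600=2\binom{10}{4}\cdot2\binom{13}{4}$ is the number of linear extensions.

In the variable $y=t+1$, the cubic becomes
\[
215y^3+360y^2-159y+18 .
\]
The quadratic $360y^2-159y+18$ is positive on $\R$, because $159^2=25281<25920=4\cdot360\cdot18$. So the cubic has no root with $y\geqslant0$. By Descartes' rule of signs, it has exactly one root with $y<0$, counted with multiplicity. The other two roots are nonreal.
\end{proof}

\begin{remark}
The table shows where interlacing breaks down. The nonzero roots of $a_{18}$ and $a_{11}$ are $-5/4$ and $-1/2$, so $a_{18}\not\preceq a_{11}$. Similarly, $b_{12}\not\preceq b_{17}$. Thus neither refinement is interlacing, and Lemma~\ref{lem:interlacing}(iv) cannot be applied from either side.
\end{remark}

\section{Lecture hall \texorpdfstring{$h^*$}{h*}-polynomials need not be real-rooted}\label{sec:natural}

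Fix $k\geqslant3$. All posets in this section are naturally labeled. Their partitions are therefore the weakly order-preserving families $x_i\in\frac1{s(i)}\Z$, and the choice of natural labeling does not affect the counts. The weights now take over the role that the alternating labels played in Section~\ref{sec:labeled}.

The plan is as follows. We pair a poset with its own dual, in a regime where the pairing is a small perturbation of a square. A double root of that square splits into two nonreal roots when a certain quadratic form is negative. We then make the form negative by taking disjoint unions repeatedly.

\subsection{The posets}
Given integers $r_1,\dots,r_n\geqslant0$, define $P_0=\varnothing$ and
\[
P_i=(C_i\oplus P_{i-1})\sqcup\{v_i\}\qquad(1\leqslant i\leqslant n).
\]
Here $C_i$ is a chain with $r_i$ elements of weight $1$, and $v_i$ is a single element of weight $k$. Each $P_i$ is the dual of a rooted forest. Our counterexample is $X=P_n\oplus P_n^*$, naturally labeled, for a suitable choice of the $r_i$.

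For $0\leqslant j<k$, let $F_{i,j}(t)$ be the series whose coefficient of $t^m$ counts the partitions of $P_i$ with values in $[0,m+j/k]$. In the notation of Section~\ref{sec:refine}, it equals $A_{P_i}(j/k,\infty)/(1-t)^{|P_i|+1}$. We write $F_j=F_{n,j}$ and $\mu_j=(j+1)/k$. The symbol $\theta$ denotes the operator $t\frac{d}{dt}$, which is unchanged when the variable is rescaled. Finally, define the quadratic form
\[
G(y_1,\dots,y_{k-1})\coloneqq\sum_{j=1}^{k-1}y_jy_{k-j}-\sum_{j=1}^{k-2}y_jy_{k-1-j}.
\]

\begin{lemma}\label{lem:ehr}
We have $F_{0,j}=1/(1-t)$ and
\begin{equation}\label{eq:Frec}
F_{i,j}=k\,(\theta+\mu_j)\bigl[(1-t)^{-r_i}F_{i-1,j}\bigr].
\end{equation}
Moreover,
\begin{equation}\label{eq:pairing}
\Ehr_{X,s}(t)=F_0^2-2t\,F_0F_{k-1}+t\,G(F_1,\dots,F_{k-1}).
\end{equation}
\end{lemma}

\begin{proof}
If $r_i\geqslant1$, the nonnegative partitions of $C_i$, counted by their largest value, have generating function $(1-t)^{-r_i}$. That value is an integer, so it can be subtracted from the values on $P_{i-1}$. Hence placing $C_i$ below $P_{i-1}$ multiplies each series by $(1-t)^{-r_i}$. The element $v_i$ has $km+j+1=k(m+\mu_j)$ possible values in $[0,m+j/k]$. This proves \eqref{eq:Frec}.

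Let $\lambda_\nu$ be the number of partitions of $P_n$ with values in $[0,\nu/k]$, and put $\lambda_{-1}=0$. Then $\lambda(q)\coloneqq\sum_{\nu\geqslant0}\lambda_\nu q^\nu=\sum_jq^jF_j(q^k)$. Sort the partitions of $X$ with values in $[0,m]$ by their largest value $\nu/k$ on $P_n$. This gives
\[
E_{X,s}(m)=\sum_{\nu=0}^{km}(\lambda_\nu-\lambda_{\nu-1})\,\lambda_{km-\nu}=[q^{km}]\,(1-q)\lambda(q)^2 .
\]
Extracting the exponents divisible by $k$, we obtain
\[
\Ehr_{X,s}(t)=F_0^2+t\sum_{j=1}^{k-1}F_jF_{k-j}-t\sum_{j=0}^{k-1}F_jF_{k-1-j},
\]
which is \eqref{eq:pairing}.
\end{proof}

\subsection{Long chains}
We let the chains $C_i$ grow while $t$ shrinks. For $R\geqslant0$, let $D_R$ be the operator on polynomials $p(u,\mu)$ given by
\[
D_R\,p\coloneqq\Bigl(u\frac{\partial}{\partial u}+\mu+Ru\Bigr)p .
\]

\begin{definition}
A polynomial $p(u,\mu)$ is \emph{admissible} if $p=D_{R_n}\cdots D_{R_1}1$ for some $n\geqslant1$ and real numbers $0\leqslant R_1\leqslant\dots\leqslant R_n$. Let $\mathcal V\subseteq\R^{k-1}$ be the set of all vectors
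\[
c\cdot\bigl(p(u_0,\mu_1),\dots,p(u_0,\mu_{k-1})\bigr),
\]
where $p$ is admissible, $u_0<0$ is a simple root of $p(u,\mu_0)$, and $c$ is a nonzero real number.
\end{definition}

\begin{proposition}\label{prop:split}
If $G$ takes a negative value on $\mathcal V$, then $h^*_{X,s}$ has nonreal roots for some choice of $r_1,\dots,r_n$.
\end{proposition}

\begin{proof}
Let $p=D_{R_n}\cdots D_{R_1}1$ and $u_0$ give a vector on which $G$ is negative. Put $R_0=0$. For a large integer $N$, take $r_i=\lfloor N(R_i-R_{i-1})\rfloor$ and set $\Phi^N_j(u)=F_j(u/N)$.

As $N\to\infty$, we have $(1-u/N)^{-r_i}\to e^{(R_i-R_{i-1})u}$ locally uniformly on $\C$. Such convergence is preserved by differentiation. Also $(\theta+\mu)(e^{Ru}f)=e^{Ru}D_Rf$. So \eqref{eq:Frec} gives, by induction on $n$,
\[
\Phi_j^N(u)\longrightarrow\Phi_j(u)\coloneqq k^ne^{R_nu}\,p(u,\mu_j)
\]
locally uniformly on $\C$.

The function $\Phi_0$ has a simple zero at $u_0$. By Hurwitz's theorem, for large $N$ the function $\Phi_0^N$ has exactly one zero $u_N$ near $u_0$, and $u_N\to u_0$. This zero is real, because $\Phi_0^N$ is real on the real axis. Substitute $u=u_N+\zeta N^{-1/2}$. Then $N^{1/2}\Phi_0^N(u)\to\Phi_0'(u_0)\,\zeta$ locally uniformly in $\zeta$. So \eqref{eq:pairing} gives
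\[
N\,\Ehr_{X,s}(u/N)\longrightarrow\Phi_0'(u_0)^2\,\zeta^2+u_0\,G\bigl(\Phi_1(u_0),\dots,\Phi_{k-1}(u_0)\bigr)
\]
locally uniformly in $\zeta$. Both coefficients of the limit are positive, so its two zeros are nonreal. By Hurwitz's theorem again, $\Ehr_{X,s}$ has nonreal zeros for all large $N$. These are roots of $h^*_{X,s}$.
\end{proof}

\subsection{Many isolated elements}
We next compute the effect of a high power of $D_R$. This corresponds to adding one long chain and then many isolated elements of weight $k$. Let $\phi_n(x)=(x\frac{d}{dx}+x)^n1$ be the $n$th Touchard polynomial. The asymptotics of these polynomials are well studied \cite{Elbert}; we give a direct proof of the special case we need.

Fix $\varepsilon>0$. For $|u|>5\varepsilon$, the map $v\mapsto(\varepsilon/u)e^{-v}$ is a contraction of the disk $|v|\leqslant\frac13$. Let $v(u)$ be its fixed point, so that
\[
v\,e^{v}=\varepsilon/u .
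\]
The function $v(u)$ is holomorphic, and it is real for real $u$.

\begin{lemma}\label{lem:touchard}
For $w\geqslant1$ and $|u|>5\varepsilon$ we have $\phi_w(wu/\varepsilon)\neq0$. For every polynomial $p(u,\mu)$ and every fixed real $\mu$,
\[
\frac{(D_{w/\varepsilon}^{\,w}\,p)(u,\mu)}{\phi_w(wu/\varepsilon)}\longrightarrow e^{\mu v(u)}\,p\bigl(ue^{v(u)},\mu\bigr)\qquad(w\to\infty),
\]
locally uniformly on $|u|>5\varepsilon$.
\end{lemma}

\begin{proof}
Put $x=wu/\varepsilon$, so that $|x|>5w$. The binomial theorem gives, for every integer $a\geqslant0$,
\begin{equation}\label{eq:monomial}
D_{w/\varepsilon}^{\,w}\,u^a=u^a\sum_{i=0}^w\binom wi(\mu+a)^i\,\phi_{w-i}(x).
\end{equation}
In the same way it gives the familiar recursion $\phi_{n+1}=x\sum_{i=0}^n\binom ni\phi_{n-i}$.

We first show by induction that $\phi_n(x)\neq0$ for $n\leqslant w$, and that the ratios $\beta_n\coloneqq n\,\phi_{n-1}(x)/\phi_n(x)$ satisfy $|\beta_n|\leqslant\frac13$ for $1\leqslant n\leqslant w$. We have $\phi_0=1$. If the claim holds up to some $n<w$, then the recursion reads $\phi_{n+1}=x\,\phi_n\,S_n$, where
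\[
S_n=\sum_{i=0}^n\frac{\beta_n\beta_{n-1}\cdots\beta_{n-i+1}}{i!}.
\]
Since $e^{1/3}<\frac75$, we have $|S_n|\geqslant2-e^{1/3}>\frac35$. Hence $\phi_{n+1}(x)\neq0$ and
\begin{equation}\label{eq:beta}
\beta_{n+1}=\frac{n+1}{x\,S_n},
\end{equation}
which has modulus at most $\frac15\cdot\frac53=\frac13$.

Now fix $u$ and write $v=v(u)$. The numbers $\beta_n$ depend on $w$ through $x$. Set
\[
\delta=\sup_{i\geqslant0}\ \limsup_{w\to\infty}\,|\beta_{w-i}-v|\leqslant\tfrac23 .
\]
For fixed $i$, comparing $S_{w-i-1}$ with $e^v$ term by term gives
\[
\limsup_{w\to\infty}|S_{w-i-1}-e^v|\leqslant\sum_{l\geqslant1}\frac{l\,3^{-(l-1)}\,\delta}{l!}\leqslant\tfrac75\,\delta .
\]
Both $S_{w-i-1}$ and $e^v$ have modulus greater than $\frac35$, and $(w-i)/x\to\varepsilon/u$. Comparing \eqref{eq:beta} with $v=(\varepsilon/u)/e^v$, we find
\[
\delta\leqslant\tfrac15\cdot\bigl(\tfrac53\bigr)^2\cdot\tfrac75\,\delta=\tfrac79\,\delta .
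\]
So $\delta=0$, that is, $\beta_{w-i}\to v$ for every fixed $i$.

Dividing \eqref{eq:monomial} by $\phi_w(x)$ yields
\[
u^a\sum_{i=0}^w\frac{(\mu+a)^i}{i!}\,\beta_w\beta_{w-1}\cdots\beta_{w-i+1}.
\]
By dominated convergence this tends to $u^ae^{(\mu+a)v}=e^{\mu v}(ue^v)^a$. It is bounded by $|u|^ae^{|\mu+a|/3}$, so the convergence is locally uniform by Vitali's theorem. The lemma follows by linearity.
\end{proof}

In the limit, the operation changes the variable $u$ and multiplies by $e^{\mu v}$. For negative $u$ this factor decreases with $\mu$, so it damps the later terms of the refinement.

\begin{proposition}\label{prop:damp}
Let $\rho=e^{-1/(4k)}$. The closure $\overline{\mathcal V}$ of $\mathcal V$ is mapped into itself by
\[
(y_1,y_2,\dots,y_{k-1})\longmapsto(\rho\,y_1,\ \rho^2y_2,\ \dots,\ \rho^{k-1}y_{k-1}).
\]
\end{proposition}

\begin{proof}
By continuity it suffices to show that the image of $\mathcal V$ lies in $\overline{\mathcal V}$. Take a vector of $\mathcal V$, given by an admissible polynomial $p$ and a simple root $u_0<0$ of $p(u,\mu_0)$. Put $\varepsilon=|u_0|/4$ and $u_*=e^{1/4}u_0$. Since $e^{1/4}>\frac54$, we have $|u_*|>5\varepsilon$. Also $\varepsilon/u_*=-\frac14e^{-1/4}$. Hence
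\[
v(u_*)=-\tfrac14\qquad\text{and}\qquad u_*e^{v(u_*)}=u_0 .
\]
The map $u\mapsto ue^{v(u)}=\varepsilon/v(u)$ has nonzero derivative, because $(1+v)e^v\,v'=-\varepsilon/u^2$. So for $\mu=\mu_0$, the limit function in Lemma~\ref{lem:touchard} has a simple zero at $u_*$.

For large $w$, the number $w/\varepsilon$ exceeds all the parameters of $p$, so $p_w\coloneqq D_{w/\varepsilon}^{\,w}\,p$ is admissible. By Lemma~\ref{lem:touchard} and Hurwitz's theorem, $p_w(u,\mu_0)$ has exactly one root $u_w$ near $u_*$, counted with multiplicity, and $u_w\to u_*$. This root is real, and it is negative for large $w$. For $1\leqslant j\leqslant k-1$,
\[
\frac{p_w(u_w,\mu_j)}{\phi_w(wu_w/\varepsilon)}\longrightarrow e^{-\mu_j/4}\,p(u_0,\mu_j)=\rho^{\,j+1}\,p(u_0,\mu_j).
\]
The vectors on the left lie in $\mathcal V$. Since $\mathcal V$ is closed under multiplication by nonzero scalars, the claim follows.
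\end{proof}

\subsection{Proof of the main theorem}

\begin{restateA}
For every integer $k\geqslant3$ there are a naturally labeled series-parallel poset $X$ and a weight $s\colon X\to\{1,k\}$ such that $h^*_{X,s}(t)$ has nonreal roots.
\end{restateA}

\begin{proof}
The polynomial $p=D_11=\mu+u$ is admissible. The number $u_0=-1/k$ is a simple root of $p(u,\mu_0)$, and $p(u_0,\mu_j)=j/k$. Hence $(1,2,\dots,k-1)\in\mathcal V$. Applying Proposition~\ref{prop:damp} $l$ times, we see that $\overline{\mathcal V}$ contains the vector with entries $y_j=j\sigma^j$, where $\sigma=\rho^{\,l}$. On this vector,
\[
G=\sigma^k\sum_{j=1}^{k-1}j(k-j)-\sigma^{k-1}\sum_{j=1}^{k-2}j(k-1-j)
=\sigma^{k-1}\left[\sigma\binom{k+1}{3}-\binom k3\right].
\]
This is negative as soon as $\sigma<(k-2)/(k+1)$, which holds for large $l$ because $k\geqslant3$. By continuity, $G$ takes a negative value on $\mathcal V$. Proposition~\ref{prop:split} now gives the required poset $X=P_n\oplus P_n^*$.
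\end{proof}

\begin{remark}
Inserting a single element between the two summands restores real-rootedness. Regard each element as a block, and give $C_i$ smaller labels than $P_{i-1}$. If $P_{i-1}$ is nonempty, then $A_{C_i\oplus P_{i-1}}=A_{P_{i-1}}$. So $P_n$ is monotone, by Propositions~\ref{prop:union} and~\ref{prop:top}. By Proposition~\ref{prop:junction}, the poset $P_n\oplus\{v\}\oplus P_n^*$ has a real-rooted $h^*$-polynomial for every choice of $s(v)$.
\end{remark}

\section{Open questions}\label{sec:open}

\subsection{Small weights}
For $k=2$ the form $G$ equals $y_1^2$, so the construction of Section~\ref{sec:natural} fails. For $k=1$ Wagner's theorem applies. This leaves one value of $k$ undecided.

\begin{question}
Is $h^*_{P,s}$ real-rooted whenever $P$ is a naturally labeled series-parallel poset and $s$ takes values in $\{1,2\}$?
\end{question}

It would also be useful to have a small explicit example for Theorem~\ref{thm:natural}. We do not claim that $23$ is the least possible size in Theorem~\ref{thm:labeled}.

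\subsection{Other shapes}
In both counterexamples, several maximal elements of one summand are covered by several minimal elements of the other. This cannot happen in a lattice.

\begin{question}
Is $h^*_{P,s}$ real-rooted for every labeling and every weight of a series-parallel lattice?
\end{question}

Such covers do occur in ordinal sums of antichains, but there the summands lack the nested structure that our examples rely on.

\begin{question}
Is $h^*_{P,s}$ real-rooted for every weight $s$ when $P$ is an ordinal sum of antichains?
\end{question}

\end{document}
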